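\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\lCont}{\underline{Cont}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Short Proofs of the H\"older and Dimension Theorems\\ for SLE in Natural Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

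\begin{abstract}
Let $\kappa\in(0,8)$ and $d=1+\frac\kappa8$, and let $\gamma$ be a two-sided whole-plane
SLE$_\kappa$ curve parametrized by Minkowski content. Zhan showed that $\gamma$ is locally
H\"older continuous of every order below $1/d$, that it multiplies the Hausdorff dimension of a
fixed closed set by $d$, and that for $\kappa\le4$ it is nowhere $1/d$-H\"older continuous. We give
short proofs of all three statements. For the first, we restart the curve when its Loewner angle
hits a finite set. The lower bound in the second holds for every continuous transient
self-similar process with stationary increments. For the third, we observe that the critical
H\"older constant is determined by one arm of the curve.
\end{abstract}

\section{Introduction}
\subsection{Overview}
How regular a Schramm--Loewner evolution (SLE$_\kappa$) curve \cite{Sch,RS} is depends on how it is
parametrized. For the capacity parametrization, the best H\"older exponent was determined in
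\cite{Lind,JVL}. For $\kappa<8$ the curve has dimension $d=1+\frac\kappa8$ \cite{Bf}, so no
parametrization has exponent above $1/d$. Every smaller exponent is achieved by some
parametrization \cite{Wer,FT}.

Lawler conjectured that the natural parametrization \cite{LS,LZ}, which is given by the
$d$-dimensional Minkowski content \cite{LR}, achieves all these exponents at once. Zhan
\cite{Zhan} proved the conjecture. He also proved an analogue of McKean's dimension theorem
\cite{McK} and, for $\kappa\le4$, that the exponent $1/d$ fails. For related results on
space-filling SLE, see \cite{GHM}.

Sharper statements are now available. Holden and Yuan \cite{HY} found the modulus of continuity up
to a constant, which also rules out the exponent $1/d$ for $\kappa\in(4,8)$. Their proof uses
crossing estimates that hold uniformly over the past of the curve. Zhan \cite{Uniform} extended the
dimension formula to all sets simultaneously, using multipoint estimates and the H\"older theorem
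of \cite{Zhan}. Our aim is to reach the three theorems of \cite{Zhan} with much less work.

\subsection{Main results}
Throughout, $\kappa\in(0,8)$ and $d=1+\frac\kappa8$. We write $\Cont$ for $d$-dimensional Minkowski
content and $\dim_H$ for Hausdorff dimension. The process that we study is provided by the
following result.

\begin{Proposition}[{\cite[Corollary 4.7]{loop}}]\label{sssi}
Two-sided whole-plane SLE$_\kappa$ from $\infty$ to $\infty$ through $0$ has a parametrization
$\gamma:\R\to\C$ with $\gamma(0)=0$ and
\begin{equation}\label{param}
\Cont(\gamma([s,t]))=t-s,\qquad s<t.
\end{equation}
For every $a>0$ and $s\in\R$, the processes $(a^{-1/d}\gamma(at))_{t\in\R}$ and
$(\gamma(s+t)-\gamma(s))_{t\in\R}$ both have the law of $\gamma$.
\end{Proposition}

We call these two invariances \emph{scaling} and \emph{stationarity}. Since the curve runs from
$\infty$ to $\infty$, it is transient: $|\gamma(t)|\to\infty$ as $|t|\to\infty$. The next three
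statements are Theorems 1.2--1.4 of \cite{Zhan}.

\begin{Theorem}\label{holder}
Almost surely, $\gamma$ is $\alpha$-H\"older continuous on every bounded interval, for every
$\alpha<1/d$.
\end{Theorem}

\begin{Theorem}\label{mckean}
If $A\subset\R$ is a deterministic closed set, then $\dim_H\gamma(A)=d\cdot\dim_HA$ almost surely.
\end{Theorem}

\begin{Theorem}\label{critical}
Let $\kappa\le4$. Almost surely, there is no open interval on which $\gamma$ is $1/d$-H\"older
continuous.
\end{Theorem}

We use no lemma of \cite{Zhan}, but we keep several of its ideas. These are the reduction to
moments and energies, the iteration of a one-scale estimate along the reversed first arm, and the
use of a thin rectangle at the critical exponent. What changes is the following.
\begin{itemize}
\item The one-scale estimate behind Theorem~\ref{holder} must be uniform in the position of a
force point. In \cite{Zhan} this comes from a Gegenbauer expansion of a transition density and a
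sequence of comparisons between annuli. We wait until the force point is in one of finitely many
positions. Uniformity is then automatic, and the waiting time is controlled by the sign of a drift.
\item The lower bound in Theorem~\ref{mckean} is derived in \cite{Zhan} from negative moments of
$|\gamma(1)|$, which rely on a decomposition of SLE along its curve and on two-point Green's function
bounds. We neither need nor reprove these moments. We measure distance by occupation time, and
then scaling, stationarity and transience suffice.
\item For Theorem~\ref{critical}, the probability of a fast crossing is bounded below in
\cite{Zhan} uniformly over domains and force points. We show that the H\"older constant is
determined by the first arm, so that positive probability in a single domain is enough.
\end{itemize}
Arguments that use only scaling and stationarity to study sample paths have a long history; see
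Vervaat \cite{Ver}, and Takashima \cite{Tak} for the ergodic theory of the scaling map. The last two
items are in that tradition.

\subsection{Some proofs}
Theorems~\ref{holder} and~\ref{mckean} follow quickly from two lemmas.

\begin{Lemma}\label{moments}
For every $q>0$, we have $\EE[|\gamma(1)|^q]<\infty$.
\end{Lemma}

For $s,t\in\R$ and $r\ge0$, define the occupation times
\[
L_s(r)=\Leb\{t'\in\R:|\gamma(t')-\gamma(s)|\le r\},\qquad V(s,t)=L_s(|\gamma(t)-\gamma(s)|).
\]
Continuity and transience give $0<L_s(r)<\infty$ for $r>0$.

\begin{Lemma}\label{occupation}
\textup{(i)} For $s\ne t$, we have $\EE[1/V(s,t)]\le1/|t-s|$.

\textup{(ii)} For each $s$, almost surely $\log L_s(r)/\log r\to d$ as $r\downarrow0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{holder}]
Let $q>d$. By scaling, stationarity and Lemma~\ref{moments},
$\EE[|\gamma(t)-\gamma(s)|^q]=C_q|t-s|^{q/d}$ with $C_q<\infty$. Kolmogorov's criterion shows that
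the continuous process $\gamma$ is a.s.\ locally H\"older of every order below $\frac1d-\frac1q$. Let
$q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mckean}]
A locally $\alpha$-H\"older map multiplies dimensions by at most $1/\alpha$, so
Theorem~\ref{holder} gives the upper bound. For the lower bound we may take $A$ compact with
$\dim_HA>0$. We use Frostman's theorem \cite[Chapter 4]{MP}: the dimension of a compact set is the
supremum of the $\alpha$ for which it carries a nonzero finite measure $\mu$ of finite
$\alpha$-energy $\iint|x-y|^{-\alpha}\mu(dx)\mu(dy)$.

Fix $0<\alpha<\dim_HA$ and $0<b<d$, and take such a measure $\mu$ on $A$. As $\alpha<1$, Jensen's
inequality and Lemma~\ref{occupation}(i) give
\[
\EE\Big[\iint V(s,t)^{-\alpha}\mu(ds)\mu(dt)\Big]\le\iint|t-s|^{-\alpha}\mu(ds)\mu(dt)<\infty .
\]
By Lemma~\ref{occupation}(ii) and Fubini's theorem, almost surely, for $\mu$-a.e.\ $s$ there is
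$C_s<\infty$ with $L_s(r)\le C_sr^b$ for $0\le r\le\diam\gamma(A)$. Hence, almost surely, for
$\mu$-a.e.\ $s$,
\[
U(s):=\int|\gamma(t)-\gamma(s)|^{-b\alpha}\mu(dt)\le C_s^\alpha\int V(s,t)^{-\alpha}\mu(dt)<\infty .
\]
Choose $M$ with $\mu\{U\le M\}>0$. The image of $\mu|_{\{U\le M\}}$ under $\gamma$ is a nonzero
measure on $\gamma(A)$ of finite $b\alpha$-energy. So $\dim_H\gamma(A)\ge b\alpha$, and we let
$b\uparrow d$ and $\alpha\uparrow\dim_HA$.
\end{proof}

Section~\ref{prelim} lists the standard facts that we use. Section~\ref{finite} proves
Lemma~\ref{occupation}, and reduces Lemma~\ref{moments} and Theorem~\ref{critical} to one crossing
estimate each. Section~\ref{crossing} proves those two estimates.

\section{Preliminary}\label{prelim}
\subsection{Two-sided whole-plane SLE}
Let $\gamma_-$ and $\gamma_+$ be the restrictions of $\gamma$ to $(-\infty,0]$ and $[0,\infty)$. By
definition, and up to time change, $\gamma_-$ is a whole-plane SLE$_\kappa(2)$ from $\infty$ to $0$,
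and given $\gamma_-$ the arm $\gamma_+$ is a chordal SLE$_\kappa$ from $0$ to $\infty$ in the remaining
domain. By \eqref{param}, the parametrization of each arm is determined by that arm.

The reversal of $\gamma_-$ is a whole-plane SLE$_\kappa(2)$ from $0$ to $\infty$
\cite[Theorem 1.20]{MS4}. We write it in capacity time as
\[
\eta(u)=\gamma(-\theta(u)),\qquad u\in\R .
\]
Here $\theta:\R\to(0,\infty)$ is the increasing homeomorphism for which the hull $K_u$ of
$\gamma([-\theta(u),0])$ has logarithmic capacity $e^u$. (The hull of a compact set is its union with
the bounded components of its complement.) Let $(\F_u)$ be the usual filtration of $\eta$. The
process $\theta$ is adapted, by \eqref{param}. Since $0\in K_u$, Koebe's $1/4$ theorem gives
\begin{equation}\label{koebe}
K_u\subset\{|z|\le4e^u\}.
\end{equation}

We recall the Loewner description of $\eta$; see \cite[Section 2.1]{MS4} and \cite{loop}. Let $f_u$
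be the conformal map from $\{|z|>1\}$ onto $\C\setminus K_u$ that fixes $\infty$ and sends $1$ to the
force point. It extends continuously to the unit circle, and $|f_u(z)/z|\to e^u$ as $z\to\infty$. The
tip $\eta(u)$ corresponds to $e^{iX_u}$, where the angle $X_u\in(0,2\pi)$ satisfies
\begin{equation}\label{sde}
dX_u=\sqrt\kappa\,dB_u+2\cot(X_u/2)\,du,\qquad u\ge0,
\end{equation}
for an $(\F_u)$-Brownian motion $B$. The scale function of \eqref{sde} has derivative
$\sin(x/2)^{-8/\kappa}$, which is not integrable at either endpoint. So $X$ is recurrent: after any
given time it almost surely visits every point of $(0,2\pi)$.

Let $\nu_x$ be the law of radial SLE$_\kappa(2)$ in $\{|z|>1\}$ from $e^{ix}$ to $\infty$ with force
point $1$, in capacity time. The domain Markov property says that, for every finite stopping time
$\sigma\ge0$,
\begin{equation}\label{markov}
\eta(\sigma+\cdot)=f_\sigma\circ\beta_\sigma,\quad\text{where $\beta_\sigma$ has conditional law
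$\nu_{X_\sigma}$ given $\F_\sigma$.}
\end{equation}

The next two facts about chordal SLE are needed only for Theorem~\ref{critical}. Let $\D$ be the unit
disc.

\begin{Proposition}[Restriction; \cite{LSW,Law}]\label{restriction}
Let $\kappa\le4$, and let $\Omega\subset\D$ be a simply connected domain that agrees with $\D$ near
$\pm1$. Modulo time change, the law of chordal SLE$_\kappa$ from $-1$ to $1$ in $\Omega$ is absolutely
continuous with respect to the corresponding law in $\D$.
\end{Proposition}

\begin{Proposition}[One-point bound; {\cite[Corollary 5]{Bf}}]\label{onepoint}
There is $C=C(\kappa)$ such that a chordal SLE$_\kappa$ curve $\beta$ in any simply connected domain
$\Omega\subsetneq\C$ satisfies
\[
\PP[\dist(z,\beta)<r]\le C\big(r/\dist(z,\partial\Omega)\big)^{2-d},
\qquad z\in\C\setminus\partial\Omega,\quad r>0 .
\]
\end{Proposition}

The cited statement covers $z\in\Omega$ and $r<\dist(z,\partial\Omega)/2$. In the other cases, taking
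$C\ge2$, either the left side is $0$ or the right side is at least $1$.

\subsection{Minkowski content}
For a compact set $S\subset\C$, put $S^r=\{z:\dist(z,S)<r\}$ and
\[
\lCont(S)=\liminf_{r\downarrow0}r^{d-2}\area(S^r).
\]
This lower content is monotone in $S$. When the limit exists, it is $\Cont(S)$.

\begin{Lemma}\label{distortion}
Let $\phi$ be conformal on an open set containing the compact set $S$, with $0<a\le|\phi'|\le b$ on
$S$. Then $\lCont(\phi(S))\ge a^2b^{d-2}\lCont(S)$.
\end{Lemma}

\begin{proof}
Let $0<a'<a$ and $b'>b$. For small $r$ we have $a'\le|\phi'|\le b'$ on $S^r$. So $\phi(S^r)$ lies in
$\phi(S)^{b'r}$ and has area at least $a'^2\area(S^r)$. Multiply by $(b'r)^{d-2}$, let $r\downarrow0$,
and then let $a'\uparrow a$ and $b'\downarrow b$.
\end{proof}

Write $f_u(z)=c\,(z+\sum_{n\ge0}b_nz^{-n})$, where $|c|=e^u$. The area theorem gives
$\sum n|b_n|^2\le1$, so by Cauchy--Schwarz $|f_u'(z)/c-1|\le1/(|z|^2-1)$. Thus
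$\frac23e^u\le|f_u'|\le\frac43e^u$ on $\{|z|\ge2\}$. Since $d>1$, Lemma~\ref{distortion} yields
\begin{equation}\label{third}
\lCont(f_u(S))\ge\tfrac13\lCont(S)\qquad\text{for $u\ge0$ and compact $S\subset\{|z|\ge2\}$.}
\end{equation}

\section{Finite Moments}\label{finite}
\subsection{Negative power}

\begin{proof}[Proof of Lemma~\ref{occupation}]
By stationarity we may take $s=0$.

(i) The set $E=\{t:V(0,t)\le1\}$ is the union, over $t\in E$, of the sets
$\{t':|\gamma(t')|\le|\gamma(t)|\}$. These sets are nested, each has measure at most $1$, and countably
many of them exhaust $E$. So $\Leb(E)\le1$. By scaling, $V(0,\pm t)$ has the law of $tV(0,\pm1)$ for
$t>0$. Therefore, for either sign,
\[
\EE\Big[\frac1{V(0,\pm1)}\Big]=\int_0^\infty\PP[tV(0,\pm1)\le1]\,dt
=\int_0^\infty\PP[V(0,\pm t)\le1]\,dt\le\EE[\Leb(E)]\le1 .
\]
A second use of scaling gives (i).

(ii) Write $L=L_0$. By scaling, the processes $(L(r/e))_{r>0}$ and $(e^{-d}L(r))_{r>0}$ have the same
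law. So $\xi_n=\log L(e^{-n})-\log L(e^{-n-1})$, $n\ge0$, is a stationary sequence. It is nonnegative,
so Birkhoff's theorem applies without any integrability assumption, and
\[
\frac1n\sum_{k<n}\xi_k=\frac{\log L(1)-\log L(e^{-n})}n
\]
converges almost surely in $[0,\infty]$. The limit in probability is $d$, because $\log L(e^{-n})$
has the law of $\log L(1)-nd$. This proves (ii) along $r=e^{-n}$, and the monotonicity of $L$ gives
the full limit.
\end{proof}

\begin{Remark}
No property of SLE was used here or in the lower bound of Theorem~\ref{mckean}. That bound holds for
every continuous transient process in $\R^m$ with stationary increments that is self-similar of
index $1/d$.
\end{Remark}

\subsection{Positive power}
The first crossing estimate says that $\eta$ is unlikely to gain capacity in a short natural time.

\begin{Lemma}\label{slow}
For every $p>0$ there is $\ell>0$ such that, for every $u\ge0$, almost surely
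\[
\PP[\theta(u+2)-\theta(u)<\ell\mid\F_u]\le p .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{moments}]
Apply Lemma~\ref{slow} with $p=e^{-2q-1}$. If $|\gamma(-\ell)|>4e^{2n}$, then $\theta(2n)<\ell$ by
\eqref{koebe}. In that case $\theta(2k+2)-\theta(2k)<\ell$ for each $k=0,\dots,n-1$. Conditioning
successively on $\F_{2n-2},\dots,\F_0$, we get
\[
\PP[|\gamma(-\ell)|>4e^{2n}]\le p^n=e^{-2qn}e^{-n},\qquad n\ge1 .
\]
Hence $\EE[|\gamma(-\ell)|^q]<\infty$. By stationarity and scaling, $|\gamma(-\ell)|$ has the law of
$\ell^{1/d}|\gamma(1)|$.
\end{proof}

\subsection{Critical exponent}
The second crossing estimate concerns a single domain and asserts only positivity.

\begin{Lemma}\label{fast}
Let $\kappa\le4$ and $c>0$. With positive probability, chordal SLE$_\kappa$ in $\D$ from $-1$ to $1$
has a subarc $S\subset\{|z|\le\frac12\}$ with $\diam S\ge\frac12$ and $\lCont(S)<c$.
\end{Lemma}

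\begin{proof}[Proof of Theorem~\ref{critical}]
For a nondegenerate interval $I$, let
\[
H(I)=\sup_{s,t\in I,\ s<t}\frac{|\gamma(t)-\gamma(s)|}{(t-s)^{1/d}}\in[0,\infty].
\]
By scaling and stationarity, $H(I)$ has the same law for all compact $I$. If $I\subset J$ are
compact, then also $H(I)\le H(J)$, and so $H(I)=H(J)$ almost surely. Using intervals with rational
endpoints, we conclude that almost surely $H(I)=H:=H(\R)$ for every $I$. We must show that $H=\infty$.
Note that $H=H([-1,0])$ almost surely, so $H$ is determined by $\gamma_-$.

Condition on $\gamma_-$. Up to time change, $\gamma_+=\phi\circ\beta$, where $\phi$ is a conformal map
on $\D$ determined by $\gamma_-$, and $\beta$ is a chordal SLE$_\kappa$ in $\D$ from $-1$ to $1$. By
compactness, and by Lemma~\ref{distortion} for $\phi^{-1}$, there are $c_1,c_2\in(0,\infty)$ depending
only on $\phi$ such that
\[
\diam\phi(S)\ge c_1,\qquad\lCont(\phi(S))\le c_2\lCont(S)
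\]
for all compact $S\subset\{|z|\le\frac12\}$ with $\diam S\ge\frac12$. If such an $S$ is a subarc of
$\beta$ with $\lCont(S)<c$, then $\phi(S)=\gamma([s,t])$ with $t-s<c_2c$, by \eqref{param}. This forces
$H>c_1(c_2c)^{-1/d}$. As $c$ is arbitrary, Lemma~\ref{fast} shows that $\PP[H>M\mid\gamma_-]>0$ almost
surely, for every $M<\infty$. But this conditional probability equals $\mathbf 1_{\{H>M\}}$. So
$H=\infty$ almost surely.
\end{proof}

\section{Crossing Estimates}\label{crossing}

\begin{proof}[Proof of Lemma~\ref{slow}]
For a curve $\beta$, put $Z(\beta)=\lCont(\beta([0,1])\cap\{|z|\ge2\})$. Let $\sigma\ge0$ be a finite
stopping time. By \eqref{param}, \eqref{markov} and \eqref{third},
\begin{equation}\label{gain}
\theta(\sigma+1)-\theta(\sigma)=\Cont\big(f_\sigma(\beta_\sigma([0,1]))\big)\ge\tfrac13Z(\beta_\sigma).
\end{equation}

We first check that $Z(\beta_\sigma)>0$. The union of $\beta_\sigma([0,1])$ and the unit circle has
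capacity $e>2$. So $\beta_\sigma([v,w])\subset\{|z|>2\}$ for some $0\le v<w\le1$. The image of this arc
under $f_\sigma$ has content $\theta(\sigma+w)-\theta(\sigma+v)>0$. By Lemma~\ref{distortion} for
$f_\sigma^{-1}$, the arc itself has positive lower content, as required. Taking for $\sigma$ the first
time after $0$ at which $X$ equals $x$, we obtain
\begin{equation}\label{positive}
\nu_x(Z>0)=1\qquad\text{for every }x\in(0,2\pi).
\end{equation}

Now let $N=\{j\pi/n:0<j<2n\}$ for an integer $n\ge1$, and let $\sigma=\inf\{v\ge u:X_v\in N\}$. If
$\sigma>u+1$, then during $[u,u+1]$ the angle stays in one component of $(0,2\pi)\setminus N$. This is an
interval of length $\pi/n$ that does not contain $\pi$. If $X_u<\pi$, the drift in \eqref{sde} is
positive on this interval, so
\[
\sqrt\kappa\,(B_{u+v}-B_u)\le X_{u+v}-X_u<\pi/n,\qquad0\le v\le1 .
\]
If $X_u>\pi$, the drift is negative, and the same bound holds for $-B$. Hence
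\[
\PP[\sigma>u+1\mid\F_u]\le\PP\Big[\max_{0\le v\le1}\sqrt\kappa\,(B_v-B_0)<\pi/n\Big].
\]
Fix $n$ so large that the right side is at most $p/2$. Since $N$ is finite, \eqref{positive} provides
$\ell>0$ with $\nu_x(Z<3\ell)\le p/2$ for all $x\in N$. Neither $n$ nor $\ell$ depends on $u$.

If $\sigma\le u+1$, then $[\sigma,\sigma+1]\subset[u,u+2]$. So \eqref{gain} and \eqref{markov} give
\[
\PP[\theta(u+2)-\theta(u)<\ell\mid\F_u]
\le\PP[\sigma>u+1\mid\F_u]+\EE[\nu_{X_\sigma}(Z<3\ell)\mid\F_u]\le p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fast}]
This is a version of the last step in the proof of \cite[Lemma 3.2]{Zhan}. Write $z=x+iy$. For
$0<\delta<\frac18$, let
\[
\Omega=\{z\in\D:|x|>\tfrac12\text{ or }|y|<\delta\},\qquad R=\{|x|\le\tfrac14,\ |y|\le\delta\},
\]
and let $\beta$ be a chordal SLE$_\kappa$ in $\Omega$ from $-1$ to $1$. It has a subarc $S\subset R$ that
joins the two vertical sides of $R$. Thus $S\subset\{|z|\le\frac12\}$ and $\diam S\ge\frac12$.

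For $r<\delta$, the set $R^r$ lies in $R'=\{|x|\le\frac38,\ |y|\le2\delta\}$, and on $R'$ we have
$\dist(z,\partial\Omega)=\big||y|-\delta\big|$. Fatou's lemma and Proposition~\ref{onepoint} give
\begin{align*}
\EE[\lCont(\beta\cap R)]&\le\liminf_{r\downarrow0}r^{d-2}\int_{R'}\PP[\dist(z,\beta)<r]\,dx\,dy\\
&\le C\int_{R'}\big||y|-\delta\big|^{d-2}dx\,dy=\frac{3C}{d-1}\,\delta^{d-1}.
\end{align*}
Since $d>1$, we can choose $\delta$ so that this is less than $c$. Then
$\lCont(S)\le\lCont(\beta\cap R)<c$ with positive probability. By Proposition~\ref{restriction}, SLE in
$\D$ also has such a subarc with positive probability.
\end{proof}

\end{document}
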